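\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rew}{\rightarrow}
\newcommand{\trewt}{\twoheadrightarrow}
\newcommand{\head}{\mapsto}
\newcommand{\heads}{\mapsto^*}
\newcommand{\match}[1]{\Downarrow_{#1}}
\newcommand{\std}{\rhd}
\newcommand{\stdi}{\rhd^{\circ}}
\newcommand{\skel}[1]{#1^{\Box}}
\newcommand{\ulam}{\underline{\lambda}}
\newcommand{\Pred}{\mathcal{P}}

\begin{document}

\title[Normalisation by Head Steps]{Infinitary Combinatory Reduction Systems:\\ Normalisation by Head Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinitary rewriting, higher-order rewriting, reduction strategies, standardisation, external redexes}

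\begin{abstract}
We give a short, self-contained proof of the theorem of Ketema and Simonsen that outermost-fair, fair, and needed-fair reductions are normalising in orthogonal, fully-extended infinitary Combinatory Reduction Systems (iCRSs). The proof compares an arbitrary reduction with a deterministic lazy evaluation of its first term. It needs no developments, no projections of reductions, and no compression. The three strategies are treated at once, by showing that fairness towards external redexes suffices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Infinitary Combinatory Reduction Systems (iCRSs) \cite{KS11} combine bound variables with infinite terms and infinite reductions. They include first-order infinitary rewriting \cite{KKSV95} and infinitary $\lambda$-calculus \cite{KKSV97}. A typical iCRS describes computation on streams:
\begin{align*}
\mathtt{iter}([x]F(x), X) & \rew \mathtt{cons}(X, \mathtt{iter}([x]F(x), F(X))) \\
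\mathtt{odd}(\mathtt{cons}(X, \mathtt{cons}(Y, Z))) & \rew \mathtt{cons}(X, \mathtt{odd}(Z)) \\
\mathtt{loop} & \rew \mathtt{loop}
\end{align*}
Here $\mathtt{odd}(\mathtt{cons}(a, \mathtt{cons}(\mathtt{loop}, \mathtt{iter}([x]x, a))))$ has the infinite stream of $a$'s as its normal form, but a reduction that attends only to $\mathtt{loop}$ never gets there. A strategy is \emph{normalising} if it cannot go wrong in this way on any term that has a normal form.

Outermost-fair rewriting was shown to be normalising for finite first-order terms by O'Donnell \cite{OD77}, and for finite higher-order terms by van Raamsdonk \cite{R97} and van Oostrom \cite{O99}. Needed and external redexes go back to Huet and L\'evy \cite{HL91}, and first-order infinitary strategies are studied in \cite{KKSV95}. Ketema and Simonsen \cite{KS10} proved that outermost-fair, fair, and needed-fair reductions are normalising in every orthogonal, fully-extended iCRS.

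Their proof projects a reduction to normal form over the fair reduction. Such projections need not exist in an iCRS, so the reduction is first cut down to its essential steps. This requires compression, complete developments, paths and the finite jumps property, a lexicographic measure, and a new `emaciated' projection. Ketema's work on needed strategies \cite{K08} builds on the same apparatus. We know of no earlier proof of the theorem that avoids it.

\subsubsection*{Contributions}

This paper provides:
\begin{enumerate}[$\bullet$]
\item
a proof of the three normalisation theorems of \cite{KS10} that uses none of this apparatus, and that allows, as they do, infinite terms, infinite right-hand sides, and infinitely many rules, and
\item
a common generalisation (Theorem~\ref{thm:main}), which also covers the external-fair strategy left aside in \cite{KS10}.
\end{enumerate}
From the theory of iCRSs we take only the definitions, including the fact that applying a valuation is well defined.

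Several ingredients have precedents. Describing standard reduction as `head steps, then the same in the arguments' is due to Plotkin \cite{P75}, and showing that this relation absorbs a further step is the method of Kashima \cite{Ka00}. Endrullis and Polonsky \cite{EP13} gave the coinductive version for infinitary $\lambda$-calculus. Czajka \cite{Cz15,Cz20} used coinductive standard reductions to prove confluence for first-order systems and for infinitary $\lambda$-calculus. Head steps directed by a pattern occur in the work of Kesner, Lombardi, and R\'ios \cite{KLR11}. Lemmas~\ref{lem:val} and~\ref{lem:root} are higher-order relatives of the pattern filling and pattern extraction lemmas of Cerda and Saurin \cite{CS26}. What we add is a deterministic head step for arbitrary orthogonal, fully-extended iCRSs, and an induction on its derivation (Lemma~\ref{lem:neglect}) that takes the place of projection and measure.

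\subsubsection*{Layout of the paper}

Section~\ref{sec:prelim} fixes definitions and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:head} contains the technical work, from which Section~\ref{sec:fair} derives the normalisation theorems. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}

The definitions are those of \cite{KS10,KS11}, in slightly more uniform notation.

\subsection{Terms, meta-terms, and valuations}

\emph{Terms} are finite or infinite trees built from variables, abstractions $[x]s$, and function symbols of finite arity, taken modulo $\alpha$-equivalence. We write any term as $\varphi(s_1, \ldots, s_n)$ or $\varphi(\vec{s})$, where $\varphi$ is a function symbol, a variable ($n = 0$), or a binder $[x]$ ($n = 1$). \emph{Positions} are finite strings of argument numbers, $\epsilon$ is the root, and $s|_p$ is the subterm at $p$. The \emph{depth} of a position is its length. We write $o \leq p$ if $o$ is a prefix of $p$, and $o < p$ if it is a strict prefix.

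The usual variable conventions apply. Fresh variables are always available, abstractions being compared are given the same fresh binder, and the names of the binders above a subterm are kept fixed while we work in that subterm. All relations and derivations below are invariant under renaming, so these choices are immaterial.

\emph{Meta-terms} may also contain nodes $Z(m_1, \ldots, m_n)$, with $Z$ an $n$-ary meta-variable. A meta-term has the \emph{finite chains property} if none of its branches contains infinitely many consecutive meta-variables. Statements about its sub-meta-terms can then be proved by \emph{chain induction}: in the case $Z(m_1, \ldots, m_n)$ we may assume the statement for $m_1, \ldots, m_n$.

A \emph{valuation} $\sigma$ assigns to each $n$-ary meta-variable $Z$ a substitute $\ulam x_1, \ldots, x_n . a$, with $a$ a term. It maps each meta-term with the finite chains property to a unique term \cite{KS11} by the equations
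\[
\sigma(\varphi(\vec{m})) = \varphi(\sigma(\vec{m})) \, , \qquad
\sigma(Z(\vec{m})) = a[\vec{x} := \sigma(\vec{m})] \, ,
\]
where capture is avoided. If $\theta$ is a substitution of terms for variables, let $\sigma^\theta(Z) = \ulam \vec{x} . (a\theta)$, with $\vec{x}$ fresh. For $m$ whose free variables are fixed by $\theta$ we have
\begin{equation}
\label{eq:S}
\sigma(m)\theta = \sigma^\theta(m) \, . \tag{S}
\end{equation}
Indeed, the two sides agree up to any depth, by induction on that depth and, within it, chain induction, using $a[\vec{x} := \vec{b}\,]\theta = (a\theta)[\vec{x} := \vec{b}\theta]$.

\subsection{Rewrite rules and shapes}

A \emph{rule} $l \rew r$ consists of two closed meta-terms. The left-hand side $l$ is finite, has a function symbol at the root, and applies meta-variables only to distinct bound variables. The right-hand side $r$ has the finite chains property and uses only meta-variables of $l$. An iCRS is a set of rules over a signature. A \emph{step at $p$} replaces a \emph{redex} $\sigma(l)$ at position $p$ by its \emph{contractum} $\sigma(r)$. A \emph{normal form} is a term without redexes.

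Throughout, we fix an iCRS that is \emph{fully-extended} and \emph{orthogonal}. The first condition says that each meta-variable in a left-hand side takes as arguments all variables bound above it. The second says that no meta-variable occurs twice in a left-hand side, and that left-hand sides do not overlap, apart from the trivial overlap of a rule with itself.

The \emph{skeleton} $\skel{l}$ is obtained from $l$ by replacing its sub-meta-terms $Z_k(\vec{x}_k)$ by holes $\Box$. A \emph{shape} is a subterm of a skeleton other than $\Box$. It is \emph{proper} if it occurs strictly below the root. A term \emph{fits} a shape $\pi$ if it is of the form $\pi[\vec{a}]$, that is, $\pi$ with its holes filled by terms $a_k$, capture being allowed. The two conditions on the iCRS give:
\begin{enumerate}
\item[(M)]
The $l$-redexes are exactly the terms that fit $\skel{l}$. Namely, $\skel{l}[\vec{a}] = \sigma(l)$ for $\sigma(Z_k) = \ulam \vec{x}_k . a_k$. The rule and the redex determine the contractum.
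\item[(O)]
No term fits the skeletons of two different rules, and no term fits both a skeleton and a proper shape.
\end{enumerate}

\subsection{Reductions}

A \emph{reduction} is a sequence $(s_\beta)_{\beta < \alpha}$ with a step $s_\beta \rew s_{\beta + 1}$ whenever $\beta + 1 < \alpha$. It is \emph{weakly continuous} if at each limit ordinal $\gamma < \alpha$ the term $s_\gamma$ is the limit of the earlier ones, in the sense that they eventually agree with it up to any given depth. It is \emph{strongly convergent} if, in addition, it has a last term and the depths of the steps tend to infinity as each such $\gamma$ is approached. We write $s \trewt t$ for a strongly convergent reduction of any length. As in \cite{KS10}, a reduction $(s_i)_{i < \omega}$ is said to converge strongly to $t$ if appending $t$ makes it strongly convergent.

If $s \trewt t$ has no step at a strict prefix of a position $q$ of $s$, then its steps at and below $q$ form an \emph{induced} reduction $s|_q \trewt t|_q$, which is no longer than the original. A reduction \emph{avoids} $p$ if it has no step at any $o \leq p$. We use just one fact about residuals:
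\begin{enumerate}
\item[(R)]
If $s$ has a redex at $p$ and $s \trewt t$ avoids $p$, then $t$ has a redex at $p$, and this is the only residual of the original one.
\end{enumerate}
The reason is that such steps do not move, copy, or erase position $p$, and by (O) they do not touch the finite skeleton of the redex.

\section{Overview and roadmap}
\label{sec:overview}

A \emph{head step} $w \head w'$ evaluates the arguments of $w$ just far enough to fit a left-hand side, and then contracts the root. Head steps have finite derivations, and orthogonality makes them deterministic (Lemma~\ref{lem:det}). We write $u \std v$ if $v$ is obtained from $u$ by finitely many head steps, followed by the same process in the arguments, and so on forever. Every reduct $v$ of $u$ satisfies $u \std v$ (Proposition~\ref{prop:std}).

Now let $u$ have a normal form, and consider any reduction $v_0 \rew v_1 \rew \cdots$ from $u$. The head steps from $u$ form a single finite chain. Each $v_i$ is reached from some point on that chain by working in the arguments, and each root step moves this point forward. So the reduction comes to rest at some point of the chain (Lemma~\ref{lem:rest}). If this is not the end of the chain, then the derivation of the next head step leads us to an external redex that is never contracted (Lemma~\ref{lem:neglect}). Fairness rules this out. So the reduction reaches the end of the chain, which has the root symbol of the normal form, and we repeat the argument one level down (Proposition~\ref{prop:nf}).

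The chain and the derivations remain fixed during this argument, which is why nothing has to be projected.

\section{Head steps}
\label{sec:head}

\subsection{Definition and determinism}

We define head steps together with a relation $w \match{\pi} v$, to be read as: evaluating the arguments of $w$ as demanded by the shape $\pi$ yields $v$.

\begin{defi}
The relations $\head$ and $\match{\pi}$ are generated inductively by two clauses.
\begin{enumerate}[(1)]
\item
Let $\pi = \varphi(\pi_1, \ldots, \pi_n)$ be a shape. Then $\varphi(\vec{u}) \match{\pi} \varphi(\vec{v})$ if for each $j$ either $\pi_j = \Box$ and $u_j = v_j$, or $u_j \heads w_j \match{\pi_j} v_j$ for some $w_j$.
\item
If $l \rew r$ is a rule and $w \match{\skel{l}} \sigma(l)$, then $w \head \sigma(r)$.
\end{enumerate}
Here $\heads$ is a finite, possibly empty, chain of head steps. A term is \emph{inert} if it has no head step.
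\end{defi}

A derivation is thus a finite tree, which includes derivations of all head steps in the chains of clause (1).

\begin{lem}
\label{lem:subst}
If $w \head w'$, then $w\theta \head w'\theta$ for every substitution $\theta$.
\end{lem}

\begin{proof}
We use induction on derivations, proving simultaneously that $w \match{\pi} v$ implies $w\theta \match{\pi} v\theta$ if $\theta$ fixes the free variables of $\pi$. In clause (1), $\varphi$ is a function symbol, a fresh binder, or a variable fixed by $\theta$, so $\theta$ passes to the arguments. In clause (2), $\skel{l}$, $l$, and $r$ are closed, and \eqref{eq:S} applies.
\end{proof}

\begin{lem}
\label{lem:det}
\leavevmode
\begin{enumerate}[\em(1)]
\item
All head steps from a given term use the same rule and have the same result.
\item
If $w \match{\pi} v$ for a proper shape $\pi$, then $w$ is inert.
\end{enumerate}
\end{lem}

\begin{proof}
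By (O) and (M), both parts follow from this claim: \emph{if $w \match{\pi} v$ and $w \match{\rho} v'$, then some term fits both $\pi$ and $\rho$, and $v = v'$ in case $\pi = \rho$.}

We prove the claim by induction on the derivation of $w \match{\pi} v$. Write $w = \varphi(\vec{u})$, $\pi = \varphi(\vec{\pi})$, and $\rho = \varphi(\vec{\rho})$. It suffices to treat each argument $j$ separately, and the case where $\pi_j$ or $\rho_j$ is a hole is trivial. Otherwise, the two derivations contain
\[
u_j \heads a \match{\pi_j} v_j \qquad \text{and} \qquad u_j \heads b \match{\rho_j} v'_j \, .
\]
If the two chains each take a head step from the same term, then by the induction hypothesis and (O) these steps use the same rule. By the induction hypothesis they also contract the same redex, so they have the same result. Hence, one chain is an initial segment of the other.

Neither chain is strictly shorter. If the first were, we would have $a \match{\pi_j} v_j$ in the first derivation and $a \match{\skel{l}} \sigma(l)$, for some rule, in the second. By the induction hypothesis some term would fit both $\skel{l}$ and the proper shape $\pi_j$, contradicting (O). If the second were, the same would follow for $b$ and $\rho_j$. Thus $a = b$, and the induction hypothesis applied to $a \match{\pi_j} v_j$ and $a \match{\rho_j} v'_j$ completes the case.
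\end{proof}

\subsection{Standard reductions}

For a relation $R$ on terms, let $R^\circ$ relate $\varphi(\vec{u})$ to $\varphi(\vec{v})$ whenever $u_j \mathrel{R} v_j$ for all $j$.

\begin{defi}
The relation $\std$ is the greatest relation such that
\[
u \std v \quad \text{iff} \quad u \heads w \stdi v \text{ for some } w \, .
\]
\end{defi}

To prove $R \subseteq {\std}$ by coinduction, it suffices to show that each pair $(u, v) \in R$ \emph{unfolds}, meaning that $u \heads w \mathrel{R^\circ} v$ for some $w$. For instance, the identity unfolds, so $\std$ is reflexive. Observe also that $u \head u' \std v$ implies $u \std v$.

\begin{lem}
\label{lem:val}
Let $r$ have the finite chains property. Suppose that for each meta-variable $Z$ in $r$ we have $\sigma(Z) = \ulam \vec{x} . a_Z$ and $\tau(Z) = \ulam \vec{x} . b_Z$ with $a_Z \std b_Z$. Then $\sigma(r) \std \tau(r)$.
\end{lem}

\begin{proof}
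Let $R$ consist of all pairs
\[
\bigl( u[\vec{x} := \sigma(\vec{m})], \; v[\vec{x} := \tau(\vec{m})] \bigr) \, ,
\]
where $u \std v$ and $\vec{m}$ is a list of sub-meta-terms of $r$. Taking $u = v = x$ shows that $R$ contains $(\sigma(m), \tau(m))$ for each sub-meta-term $m$, including $r$ itself.

We first show that \emph{the displayed pair unfolds if all pairs $(\sigma(m_k), \tau(m_k))$ do}. Let $u \heads w \stdi v$. By Lemma~\ref{lem:subst}, $u[\vec{x} := \sigma(\vec{m})] \heads w[\vec{x} := \sigma(\vec{m})]$. If $w$ is not one of the variables $\vec{x}$, then $w[\vec{x} := \sigma(\vec{m})] \mathrel{R^\circ} v[\vec{x} := \tau(\vec{m})]$. If $w = x_k$, then also $v = x_k$, and we have arrived at the pair $(\sigma(m_k), \tau(m_k))$.

It remains to show that each $(\sigma(m), \tau(m))$ unfolds, which we do by chain induction. If $m = \varphi(\vec{m})$, then $\sigma(m) \mathrel{R^\circ} \tau(m)$. If $m = Z(\vec{m})$, then the pair is the displayed one with $u = a_Z$ and $v = b_Z$, and it unfolds by the induction hypothesis and the previous paragraph.
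\end{proof}

\begin{lem}
\label{lem:root}
Let $w \stdi v$.
\begin{enumerate}[\em(1)]
\item
If $v$ fits a proper shape, then $w$ is inert.
\item
If $v$ is a redex with contractum $v'$, then $w$ has a head step $w \head w'$ by the same rule, and $w' \std v'$.
\end{enumerate}
\end{lem}

\begin{proof}
If $w \stdi \pi[\vec{b}\,]$ for a shape $\pi$, then $w \match{\pi} \pi[\vec{a}]$ for certain terms $a_k \std b_k$. This is an induction on $\pi$: an argument of $w$ that faces a hole is left alone, and for any other argument we expand the definition of $\std$ once and apply the induction hypothesis.

Part (1) now follows by Lemma~\ref{lem:det}(2). For part (2), take $\pi = \skel{l}$. By (M), $v = \skel{l}[\vec{b}\,] = \tau(l)$ and $\skel{l}[\vec{a}] = \sigma(l)$ for valuations $\sigma$ and $\tau$ as in Lemma~\ref{lem:val}. Hence, $w \head \sigma(r) \std \tau(r) = v'$.
\end{proof}

\begin{prop}
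\label{prop:std}
\leavevmode
\begin{enumerate}[\em(1)]
\item
If $u \std v$ and $v \trewt v'$, then $u \std v'$.
\item
If $w \stdi v|_q$ and $v \trewt v'$ avoids $q$, then $w \stdi v'|_q$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For a single step we use induction on its depth. Let $u \heads w \stdi v$. If the step is at the root, then $w \head w' \std v'$ by Lemma~\ref{lem:root}(2). Otherwise, $w \stdi v'$ by the induction hypothesis. In both cases $u \std v'$.

In general we use induction on the length $\alpha$ of $v \trewt v'$, and only limit ordinals $\alpha$ remain. Let $R$ consist of all $(u, v')$ such that $u \std v \trewt v'$ for some $v$ and some reduction of length at most $\alpha$. By strong convergence, such a reduction splits as $v \trewt v'' \trewt v'$, where the first part is shorter than $\alpha$ and the second has no root steps. By the induction hypothesis $u \std v''$, say $u \heads w \stdi v''$. The second part induces reductions of length at most $\alpha$ on the arguments of $v''$, so $w \mathrel{R^\circ} v'$. Thus, every pair in $R$ unfolds.

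(2) Apply (1) to the reductions induced on the arguments of $v|_q$.
\end{proof}

\subsection{Neglected redexes}

A redex at $p$ is \emph{outermost} if there is no redex at any $o < p$. Following Huet and L\'evy \cite{HL91}, we single out the redexes that stay outermost until they are contracted.

\begin{defi}
A position $p$ of $v$, or the redex at that position, is \emph{external} if $v|_p$ is a redex and, whenever $v \trewt v'$ avoids $p$, the term $v'$ has no redex at any $o < p$.
\end{defi}

In particular, a redex at the root is external. To be able to restrict a reduction to a subterm without renumbering its steps, we allow idle moves.

\begin{defi}
A \emph{run} is a sequence $(v_i)_{i < \omega}$ in which each move from $v_i$ to $v_{i + 1}$ is either a step at a specified position or \emph{idle}, in which case $v_{i + 1} = v_i$. A statement holds \emph{eventually} if it holds for all but finitely many $i$. The run \emph{neglects} $p$ if eventually $p$ is external in $v_i$ and the $i$-th move is not a step at $p$.
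\end{defi}

If eventually $q$ is a position of $v_i$ and no step is at a strict prefix of $q$, then from some index on the terms $v_i|_q$ form a run, the \emph{subrun at $q$}. What holds eventually is not affected by dropping initial moves, and we drop them freely.

\begin{lem}
\label{lem:rest}
Let $a_0 \head \cdots \head a_n$ with $a_n$ inert, and let $(v_i)$ be a run with $a_0 \std v_0$. There is a $k \leq n$ such that eventually $a_k \stdi v_i$ and the $i$-th move is not a root step.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:det}(1), head steps from $a_k$ reach only $a_k, \ldots, a_n$. Hence, $a_k \stdi v_0$ for some $k$. Suppose $a_k \stdi v_i$. If the $i$-th move is not a root step, then $a_k \stdi v_{i + 1}$ by Proposition~\ref{prop:std}(2). If it is, then Lemma~\ref{lem:root}(2) gives $k < n$ and $a_{k + 1} \std v_{i + 1}$, so that $a_{k'} \stdi v_{i + 1}$ for some $k' > k$. The latter can happen at most $n$ times.
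\end{proof}

The next lemma is the heart of the proof.

\begin{lem}
\label{lem:neglect}
If $w$ has a head step, then every run $(v_i)$ without root steps and with $w \stdi v_0$ neglects some position.
\end{lem}

\begin{proof}
We use induction on the derivation $\delta$ of the head step. Let $l \rew r$ be its rule, and let $Q$ be the finite set of positions of $\skel{l}$ that are not holes. For each $q \in Q$, the derivation contains a judgement $w_q \match{\skel{l}|_q} \cdots$, where $w_\epsilon = w$. If $qj \in Q$, it also contains a chain of head steps from the $j$-th argument of $w_q$ to $w_{qj}$. The term $w_q$ has the root symbol of $\skel{l}|_q$, and for $q \neq \epsilon$ it is inert by Lemma~\ref{lem:det}(2).

Call $q \in Q$ \emph{settled} if eventually $w_q \stdi v_i|_q$ and the $i$-th move avoids $q$. The root is settled by Proposition~\ref{prop:std}(2). If all of $Q$ is settled, then eventually $v_i$ fits $\skel{l}$. It is then a redex by (M), and the run neglects $\epsilon$.

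Otherwise, choose an unsettled $q \in Q$ all of whose strict prefixes are settled. As the parent of $q$ is settled, the subrun at $q$ exists, and Lemma~\ref{lem:rest} applies to it and to the chain ending in $w_q$. This yields a term $a$ on the chain such that eventually $a \stdi v_i|_q$ and no step is at $q$. Since $q$ is unsettled, $a$ is not the end of the chain. Hence, $a$ has a head step whose derivation is a proper part of $\delta$. By the induction hypothesis, the subrun at $q$ neglects some position $p$.

We claim that the run neglects $qp$. Eventually no step is at $qp$, so we need only show that $qp$ is eventually external. Take any $i$ so large that $p$ is external in $v_i|_q$, that $a \stdi v_i|_q$, and that $w_o \stdi v_i|_o$ for all $o < q$. Suppose that $v_i \trewt v$ avoids $qp$ and that $v$ has a redex at some $o < qp$. As $p$ is external in $v_i|_q$, we must have $o < q$. By Proposition~\ref{prop:std}(2),
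\[
w_o \stdi v|_o \qquad \text{and} \qquad a \stdi v|_q \, .
\]
By Lemma~\ref{lem:root}(2), $w_o$ has a head step by the rule of the redex $v|_o$. Thus $w_o$ is not inert, so $o = \epsilon$, and by Lemma~\ref{lem:det}(1) that rule is $l \rew r$. But then $v|_q$ fits the proper shape $\skel{l}|_q$, and $a$ is inert by Lemma~\ref{lem:root}(1), a contradiction.
\end{proof}

\subsection{Reductions to normal form}

\begin{prop}
\label{prop:nf}
Let $u \std t$ with $t$ a normal form, and let $(v_i)$ be a run with $u \std v_0$ that neglects no position. For every $d$, eventually $v_i$ agrees with $t$ at all depths less than $d$ and the $i$-th move is not a step at a depth less than $d$.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d = 0$ being trivial. Let $u \heads w \stdi t$. The idle run $t, t, \ldots$ neglects nothing, since $t$ has no redexes. So $w$ is inert by Lemma~\ref{lem:neglect}.

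By Lemma~\ref{lem:rest}, there is a term $a$ on the chain $u \heads w$ such that eventually $a \stdi v_i$ and no step is at the root. The run neglects nothing, so $a$ is inert by Lemma~\ref{lem:neglect}, and hence $a = w$. Thus, eventually $v_i$ has the same root symbol as $t$, and each argument $w|_j$ satisfies both $w|_j \std t|_j$ and $w|_j \std v_i|_j$.

If $w \stdi v_i$ and $v_i \trewt v$ avoids the root, then $v$ is not a redex, by Proposition~\ref{prop:std}(2), Lemma~\ref{lem:root}(2), and the inertness of $w$. Consequently, if $p$ is external in $v_i|_j$, then $jp$ is external in $v_i$. It follows that the subruns at the arguments neglect nothing either. There are finitely many of them, and the induction hypothesis for these subruns gives the statement for $d + 1$.
\end{proof}

\section{Fair reduction strategies}
\label{sec:fair}

We use the notion of fairness of \cite{KS10} without change.

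\begin{defi}
Let $\Pred$ be a predicate on redexes in terms. A weakly continuous reduction $(s_\beta)_{\beta < \alpha}$ is \emph{$\Pred$-fair} if, whenever a redex in some $s_\beta$ satisfies $\Pred$, there is a $\gamma$ with $\beta \leq \gamma < \min(\alpha, \beta + \omega)$ such that
\begin{enumerate}[(1)]
\item
the step from $s_\gamma$ contracts a residual of that redex which satisfies $\Pred$, or
\item
no residual of that redex in $s_\gamma$ satisfies $\Pred$.
\end{enumerate}
\end{defi}

Note that if a $\Pred$-fair reduction has a last term, then no redex in that term satisfies $\Pred$.

\subsection{External-fair reductions}

\begin{thm}
\label{thm:main}
Let $\Pred$ hold of every external redex, and let $s \trewt t$ with $t$ a normal form. Every $\Pred$-fair reduction from $s$ has length at most $\omega$ and converges strongly to $t$.
\end{thm}

\begin{proof}
We have $s \std s$, and so $s \std t$ by Proposition~\ref{prop:std}(1). Let $(v_i)$ be the run formed by the first $\omega$ steps of the $\Pred$-fair reduction, padded with idle moves if the reduction is finite.

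This run neglects no position. In the finite case, this is because the last term has no external redex. In the infinite case, suppose that from index $i$ on the position $p$ is external and no step is at $p$. External redexes are outermost, so these steps all avoid $p$. By (R), the redex at $p$ in $v_i$ has exactly one residual in each later $v_k$, namely the redex at $p$. This residual always satisfies $\Pred$ and is never contracted, contradicting fairness.

By Proposition~\ref{prop:nf}, the terms $v_i$ converge to $t$ and only finitely many steps occur at each depth. So a finite reduction ends in $t$, and in an infinite one the first $\omega$ steps converge strongly to $t$. If there is a term $s_\omega$, it equals $t$ by weak continuity, and no further step is possible.
\end{proof}

\subsection{Outermost-fair, fair, and needed-fair reductions}

A redex in $s$ is \emph{needed} if every strongly convergent reduction from $s$ to a normal form contracts one of its residuals. A reduction is \emph{outermost-fair}, \emph{fair}, or \emph{needed-fair} if it is $\Pred$-fair for the predicate that holds of, respectively, the outermost redexes, all redexes, or the needed redexes.

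\begin{lem}
\label{lem:ext}
Every external redex is outermost and needed.
\end{lem}

\begin{proof}
Let $p$ be external in $s$. The empty reduction avoids $p$, so the redex is outermost. By (R), a strongly convergent reduction from $s$ to a normal form does not avoid $p$, so it has a first step at some $o \leq p$. The reduction preceding this step avoids $p$. Hence, $o = p$ by externality, and by (R) the step contracts a residual of the redex.
\end{proof}

We obtain the three main theorems of \cite{KS10}.

\begin{thm}
In an orthogonal, fully-extended iCRS, let $s$ have a strongly convergent reduction to a normal form $t$. Then every outermost-fair, every fair, and every needed-fair reduction from $s$ has length at most $\omega$ and converges strongly to $t$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:ext}, each of the three predicates holds of all external redexes. Apply Theorem~\ref{thm:main}.
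\end{proof}

\begin{rem}
Uniqueness of normal forms \cite{KS09} was not assumed, and it follows at once. If $s$ reduces to normal forms $t$ and $t'$, then Proposition~\ref{prop:nf} applied to $s \std t$ and the idle run on $t'$ gives $t' = t$.
\end{rem}

\subsection{An example}

\begin{exa}
Consider the rules
\[
f([x]g(Z(x)), Y) \rew Z(Z(e)) \, , \qquad h(X) \rew g(X) \, , \qquad c \rew c \, ,
\]
and the term $w = f([x]h(k(x)), c)$. Since $h(k(x)) \head g(k(x))$, we have
\[
w \match{f([x]g(\Box), \Box)} f([x]g(k(x)), c) \, ,
\]
and hence $w \head k(k(e))$, which is a normal form.

Apply the proof of Lemma~\ref{lem:neglect} to the run that contracts $c$ forever. We have $Q = \{ \epsilon, 1, 11 \}$. The positions $\epsilon$ and $1$ are settled. The position $11$ is not, because the subrun there rests at the start of the chain $h(k(x)) \head g(k(x))$. The induction descends to this head step and finds that the $h$-redex is neglected. That redex is outermost and needed throughout, so the run is neither outermost-fair nor needed-fair.
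\end{exa}

\section{Conclusion and suggestions for future work}
\label{sec:conclusion}

The normalisation theorems for orthogonal, fully-extended iCRSs follow from two facts: head steps are deterministic, and the standard reductions built from them absorb all strongly convergent reductions. The features peculiar to iCRSs are each handled in one place. Nested substitution into infinite right-hand sides is dealt with in Lemma~\ref{lem:val}, and transfinite reduction to normal form in Proposition~\ref{prop:std}.

Lemmas~\ref{lem:subst}, \ref{lem:val}, and~\ref{lem:root}(2) and Proposition~\ref{prop:std} do not use the absence of overlap. Determinism does, so our argument does not settle the extension to weakly orthogonal iCRSs conjectured in \cite{KS10}. A weaker form of Lemma~\ref{lem:det} that tolerates trivial overlaps would be a natural first step.

\begin{thebibliography}{99}

\bibitem{CS26}
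R.~Cerda and A.~Saurin.
Compression for coinductive rewriting and the cut-elimination of non-wellfounded proofs.
In \emph{MFCS 2026}, volume 386 of \emph{LIPIcs}, 2026. Extended version: arXiv:2510.08420.

\bibitem{Cz15}
{\L}.~Czajka.
Confluence of nearly orthogonal infinitary term rewriting systems.
In \emph{RTA 2015}, volume 36 of \emph{LIPIcs}, pages 106--126, 2015.

\bibitem{Cz20}
{\L}.~Czajka.
A new coinductive confluence proof for infinitary lambda calculus.
\emph{Logical Methods in Computer Science}, 16(1:31), 2020.

\bibitem{EP13}
J.~Endrullis and A.~Polonsky.
Infinitary rewriting coinductively.
In \emph{TYPES 2011}, volume 19 of \emph{LIPIcs}, pages 16--27, 2013.

\bibitem{HL91}
G.~Huet and J.-J. L\'evy.
Computations in orthogonal rewriting systems, I and II.
In \emph{Computational Logic: Essays in Honor of Alan Robinson}. MIT Press, 1991.

\bibitem{Ka00}
R.~Kashima.
A proof of the standardization theorem in $\lambda$-calculus.
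Research Report C-145, Tokyo Institute of Technology, 2000.

\bibitem{KKSV95}
J.~R. Kennaway, J.~W. Klop, M.~R. Sleep, and F.-J. de~Vries.
Transfinite reductions in orthogonal term rewriting systems.
\emph{Information and Computation}, 119(1):18--38, 1995.

\bibitem{KKSV97}
J.~R. Kennaway, J.~W. Klop, M.~R. Sleep, and F.-J. de~Vries.
Infinitary lambda calculus.
\emph{Theoretical Computer Science}, 175(1):93--125, 1997.

\bibitem{KLR11}
D.~Kesner, C.~Lombardi, and A.~R\'ios.
A standardisation proof for algebraic pattern calculi.
In \emph{HOR 2010}, EPTCS, 2011. arXiv:1102.3734.

\bibitem{K08}
J.~Ketema.
On normalisation of infinitary combinatory reduction systems.
In \emph{RTA 2008}, volume 5117 of \emph{LNCS}, pages 172--186, 2008.

\bibitem{KS09}
J.~Ketema and J.~G. Simonsen.
Infinitary combinatory reduction systems: Confluence.
\emph{Logical Methods in Computer Science}, 5(4:3), 2009.

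\bibitem{KS10}
J.~Ketema and J.~G. Simonsen.
Infinitary combinatory reduction systems: Normalising reduction strategies.
\emph{Logical Methods in Computer Science}, 6(1:7), 2010.

\bibitem{KS11}
J.~Ketema and J.~G. Simonsen.
Infinitary combinatory reduction systems.
\emph{Information and Computation}, 209(6):893--926, 2011.

\bibitem{OD77}
M.~J. O'Donnell.
\emph{Computing in Systems Described by Equations}, volume 58 of \emph{LNCS}. Springer, 1977.

\bibitem{O99}
V.~van Oostrom.
Normalisation in weakly orthogonal rewriting.
In \emph{RTA 1999}, volume 1631 of \emph{LNCS}, 1999.

\bibitem{P75}
G.~D. Plotkin.
Call-by-name, call-by-value and the $\lambda$-calculus.
\emph{Theoretical Computer Science}, 1(2):125--159, 1975.

\bibitem{R97}
F.~van Raamsdonk.
Outermost-fair rewriting.
In \emph{TLCA 1997}, volume 1210 of \emph{LNCS}, 1997.

\end{thebibliography}

\end{document}
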